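\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{booktabs}
\newtheorem{note}{Note}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\title{Optimal Phase Shaping in Multi-Cell Rydberg-Atom Quantum Receivers for Weak GNSS Signal Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The differential Rydberg atomic quantum receiver (DRAQR) raises the signal-to-noise ratio (SNR) by balancing the local-oscillator (LO) phases of two cells and squeezing their internal noise. We optimize this architecture for $N$ collinear cells over positions, LO phases, combining weights, and reservoir and probe states. The model includes blackbody radiation (BBR) in both the signal and image bands. Let $\beta$ be the BBR power per band and $n$ the internal noise power. Phase balancing gives an SNR per unit signal power of at most $N/(\beta+n)$. We prove that the limit over all phases and weights is $(N/\beta)\ln(1+\beta/n)$, and construct a receiver within a fraction $[3+\ln(1+\beta/n)]/\sqrt N$ of it. For large arrays, the advantage over phase balancing is $6.7$~dB at $n/\beta=0.01$ and grows without bound as $n/\beta\to0$. For two cells we obtain the exact optimum. When they are closely spaced and BBR dominates, it gives a gain of up to $7$~dB over one cell, whereas the DRAQR gain tends to $0$~dB. The minimum detectable power improves by the same factors under flat fading. All results are analytical.
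\end{abstract}

\section{Introduction}\label{intro}
Global navigation satellite system (GNSS) signals reach the ground at very low power, which makes them a demanding target for Rydberg-atom quantum receivers (RAQRs). In a superheterodyne RAQR, the atoms mix the incident field with a local oscillator (LO) and transfer the beat to a probe laser \cite{Jing}. The internal noise consists of quantum projection noise (QPN), photon shot noise (PSN), and intrinsic thermal noise (ITN). Nonclassical light has been used to lower the PSN \cite{Wu}.

Mandal \emph{et al.} \cite{Mandal} recently proposed a differential RAQR (DRAQR). Its LO phases are balanced so that the signal adds when two cell outputs are subtracted, and two-mode squeezing reduces the QPN and PSN of the difference. With ideal squeezing, its signal-to-noise ratio (SNR) gain over one cell is
\begin{align}\label{old}
G_{\rm SNR}=2\left[1+(\sigma^2_{\rm QPN}+\sigma^2_{\rm PSN})/\sigma^2_{\rm ITN}\right],
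\end{align}
or about $10$~dB for their parameters. Their model omits ambient blackbody radiation (BBR), which enters the cells in the same way as the signal \cite{Zhu} and does so through both sidebands of the LO \cite{Rosser}. Cui \emph{et al.} include spatially correlated BBR in their theory of atomic beamforming, where a plane-wave LO aligns the responses of collinear vapor segments \cite{Cui}. Beamforming of this kind has also been observed in a single cell \cite{CuiExp}. Both architectures bring all signal contributions into phase.

Antenna theory shows that in-phase addition need not be optimal in correlated noise. Extra phase progression raises the directivity along the array axis (endfire) \cite{Hansen}, and $N$ closely spaced lossless elements approach directivity $N^2$ \cite{Uzkov,Yang}. Element errors and losses restrict this supergain \cite{Gilbert,Ivrlac}. For uniform arrays, Pizzo and Lozano bound the endfire supergain factor asymptotically and show that it saturates when loss dominates \cite{Pizzo}. To our knowledge, a sharp limit for noisy elements at arbitrary collinear positions has not been given. An atomic array must, in addition, suppress the image band with only one mixer per element.

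This work derives that limit and attains it with a phase-shaped RAQR. Write $S$ for the SNR per unit received power, $\beta$ for the BBR power per band, and $n$ for the internal noise power. The contributions are:
\begin{enumerate}
\item We find the optimal two-cell receiver in closed form, Eq.~\eqref{two}. It strictly outperforms the DRAQR for every $\beta>0$, every direction, and every spacing $0<d<\lambda/2$.
\item For all collinear geometries and directions, we prove $S\le(N/\beta)\ln(1+\beta/n)$, and $S\le N/(\beta+n)$ under phase balancing, Eqs.~\eqref{ub} and \eqref{ubpb}.
\item We construct a receiver that attains the first bound as $N\to\infty$, with an explicit finite-$N$ guarantee, Eq.~\eqref{main}. Image rejection therefore costs nothing to leading order.
\item We show that phases alone suffice. A logarithmic chirp is asymptotically optimal at endfire for each uniform spacing below $\lambda/2$, Eq.~\eqref{chirpres}.
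\end{enumerate}
Consequently, squeezing remains useful after the internal noise has fallen below the BBR, although the SNR of a phase-balanced receiver saturates there.

\textbf{Organization:} Section~\ref{arch} describes the receiver and Section~\ref{ana} contains the derivations. Section~\ref{res} evaluates the formulas, and Section~\ref{conc} concludes.

\section{Phase-Shaped RAQR Architecture}\label{arch}
The receiver has $N$ identical cells at positions $z_0,\dots,z_{N-1}$ on a line. As in \cite{Mandal}, the cells are point sensors without mutual coupling, and cell $m$ has its own LO phase $\theta_m$ and detector. The cells share a squeezed reservoir and a squeezed probe source. Their complex baseband outputs $V_m$ are combined as $v=\sum_m c_m^*V_m$.

The signal is a narrowband plane wave with wavenumber $k=2\pi/\lambda$ and known direction cosine $u_0\in[-1,1]$ along the line. The steering vector has entries $a_m(u)=e^{-\iota kz_mu}$, and $\bv a=\bv a(u_0)$. All cells see the same fading coefficient $h$.

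We use the scalar isotropic BBR model of \cite{Cui}. The BBR vectors $\bv b^+$ and $\bv b^-$ in the signal and image bands are independent and circular Gaussian, each with covariance $\beta\bv R$, where
\begin{align}\label{R}
\bv R=\frac12\int_{-1}^1\bv a(u)\bv a(u)^\dagger\,du.
\end{align}
Thus $R_{ml}=\sinc(k(z_m-z_l))$, with $\sinc x=\sin x/x$. Setting $\beta=0$ leaves only the noise sources of \cite{Mandal}.

\section{Phase-Shaped RAQR}\label{ana}
\subsection{Single-cell Reception and Internal Noise}
With a strong LO and a quasi-static atomic response, cell $m$ responds to $\Re\{E_m(t)e^{-\iota\theta_m}\}$, where $E_m(t)$ is the field envelope in the LO frame \cite{Jing,Cui}. The components of $E_m(t)$ at offsets $+f_\delta$ and $-f_\delta$ both appear at the intermediate frequency $f_\delta$. Normalizing the conversion gain to one gives
\begin{align}\label{cell}
V_m=e^{-\iota\theta_m}\left(a_mhs_b+b_m^+\right)+e^{\iota\theta_m}(b_m^-)^*+w_m,
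\end{align}
where $s_b$ is the symbol, $P_b=\mathbb E|s_b|^2$, and $w_m$ is the internal noise. Without squeezing,
\begin{align}
\mathbb E|w_m|^2=n_0=\tfrac12\left(\sigma^2_{\rm QPN}+\sigma^2_{\rm PSN}+\sigma^2_{\rm ITN}\right).
\end{align}
We write $\text{SNR}=|h|^2P_bS$. One unsqueezed cell has $S=1/(2\beta+n_0)$, so the gain of any receiver over this benchmark is $G_{\rm SNR}=(2\beta+n_0)S$.

\textbf{Derivation of the minimum internal noise:} Following \cite{Mandal}, the three internal sources are independent and have zero mean. The ITN is independent between cells, with $\sigma^2_{\rm ITN}>0$. The QPN of cell $m$ is $\sigma_{\rm QPN}(\hat X_{m,I}+\iota\hat X_{m,Q})/\sqrt2$, where $I$ and $Q$ label the cosine and sine modes. Each quadrature has the form $\sqrt{\eta_R}\hat X_R+\sqrt{1-\eta_R}\hat X_{\rm vac}$, with independent vacuum terms of variance $1/2$.

The DRAQR reservoir with squeezing parameter $r$ holds $\sinh^2r$ excitations per mode. We allow any state of the $2N$ reservoir modes with at most this average. The following argument is the one used in distributed quantum sensing \cite{Zhuang}.

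A mode with mean excitation $x$ obeys $\langle\hat X^2\rangle+\langle\hat P^2\rangle=2x+1$ and $\langle\hat X^2\rangle\langle\hat P^2\rangle\ge1/4$. Hence
\begin{align}
\langle\hat X^2\rangle\ge\tfrac12\zeta(x),\qquad\zeta(x)=(\sqrt{x+1}-\sqrt x)^2,
\end{align}
with equality for squeezed vacuum. For $\|\bv c\|=1$, the real and imaginary parts of the combined reservoir noise are quadratures of the two orthonormal modes $(\Re\bv c,\Im\bv c)$ and $(-\Im\bv c,\Re\bv c)$. Together these hold at most $2N\sinh^2r$ excitations. Since $\zeta$ is convex and decreasing, their variances sum to at least $\zeta(N\sinh^2r)$. Squeezing only these two modes, by equal amounts, gives equality.

The same reasoning applies to the PSN, with parameters $\eta_O$ and $r_O$. The minimum of $\mathbb E|\bv c^\dagger\bv w|^2$ over all admissible states is therefore $n_N\|\bv c\|^2$, where
\begin{align}\label{nj}
\begin{split}
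2n_j={}&\sigma^2_{\rm QPN}\left[1-\eta_R+\eta_R\zeta(j\sinh^2r)\right]\\
&+\sigma^2_{\rm PSN}\left[1-\eta_O+\eta_O\zeta(j\sinh^2r_O)\right]+\sigma^2_{\rm ITN}.
\end{split}
\end{align}
Because $\zeta(\sinh^2r)=e^{-2r}$, the two-mode squeezed states of the DRAQR give $n_1\|\bv c\|^2$.

\begin{note}
Below, the internal noise is $n\|\bv c\|^2$ for an arbitrary $n>0$. Taking $n=n_N$ gives the optimum over states. Receivers are compared at equal $n$ unless stated otherwise, so the benefit of $n_N\le n_1$ is additional.
\end{note}

\subsection{Multi-cell Signal Reception}
Define the signal-band and image-band weights
\begin{align}\label{pq}
p_m=c_me^{\iota\theta_m},\qquad q_m=c_me^{-\iota\theta_m}.
\end{align}
Eq.~\eqref{cell} gives $v=\bv p^\dagger(\bv ahs_b+\bv b^+)+\bv q^\dagger(\bv b^-)^*+\bv c^\dagger\bv w$, so that
\begin{align}\label{S}
S=\frac{|\bv p^\dagger\bv a|^2}{\beta\bv p^\dagger\bv R\bv p+\beta\bv q^\dagger\bv R\bv q+n\|\bv p\|^2}.
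\end{align}
Every pair with $|p_m|=|q_m|$ is realizable, by taking $\theta_m=\frac12\arg(p_m/q_m)$ modulo $\pi$ and $c_m=p_me^{-\iota\theta_m}$. The phases applied to the two bands can thus be chosen independently. This extends the phasing method of sideband rejection \cite{Hartley} to spatially separated mixers.

A \emph{real combiner} has real $\bv c$. Then $\bv q=\bv p^*$, and the two BBR terms in Eq.~\eqref{S} are equal because $\bv R$ is real. We call such a receiver \emph{phase-balanced} if also $p_m=g_ma_m$ with all $g_m\ge0$, up to a common phase. This class contains the DRAQR. It also contains the weights of the segmental receiver of \cite{Cui} with short segments and the LO aligned to the signal.

For $\beta>0$, we write
\begin{align}
\epsilon=n/\beta,\qquad L=\ln(1+1/\epsilon).
\end{align}

\subsection{Optimal Two-cell Matching}
Place two cells at $\mp d/2$, and let $\psi=kdu_0$ and $\kappa=\sinc(kd)$. Then $\bv a=(e^{\iota\psi/2},e^{-\iota\psi/2})^\top$. The DRAQR uses $\bv c=(1,-1)^\top$ and $\theta_1-\theta_0=\pi-\psi$, so $\bv p\propto\bv a$ and
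\begin{align}\label{SD}
S_{\rm D}=\frac{2}{2\beta(1+\kappa\cos\psi)+n}.
\end{align}
For $\beta=0$ and $n=\sigma^2_{\rm ITN}/2$, this reproduces Eq.~\eqref{old}.

The eigenvalues of $\bv R$ are $1\pm\kappa$, so every receiver has $\bv q^\dagger\bv R\bv q\ge(1-|\kappa|)\|\bv p\|^2$. The Cauchy--Schwarz inequality then gives
\begin{align}
S\le\bv a^\dagger\bv C^{-1}\bv a,\qquad\bv C=\beta\bv R+[\beta(1-|\kappa|)+n]\bv I.
\end{align}
Let $\varsigma=1$ if $\kappa\ge0$ and $\varsigma=-1$ otherwise. The vector $\bv p=\bv C^{-1}\bv a$ satisfies $p_1=p_0^*$. Hence $\bv q=|p_0|(1,-\varsigma)^\top$ is admissible, and this pair makes both inequalities tight. Expanding $\bv a$ in the eigenvectors $(1,\pm\varsigma)^\top/\sqrt2$ of $\bv C$ yields the exact optimum,
\begin{align}\label{two}
\boxed{S_{\rm opt}=\frac{1+\varsigma\cos\psi}{2\beta+n}+\frac{1-\varsigma\cos\psi}{2\beta(1-|\kappa|)+n}.}
\end{align}
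For $d<\lambda/2$, the corresponding LO phases satisfy, modulo $\pi$,
\begin{align}
\theta_1-\theta_0=\frac\pi2-\arctan\left[\frac{(2\beta+n)\tan(\psi/2)}{2\beta(1-\kappa)+n}\right].
\end{align}

\textbf{Comparison with the DRAQR:} Put $x=\varsigma\cos\psi$. Convexity of the reciprocal gives
\begin{align*}
S_{\rm opt}\ge\frac{2}{2\beta+n-\beta|\kappa|(1-x)}\ge\frac{2}{2\beta+n+2\beta|\kappa|x}=S_{\rm D}.
\end{align*}
The second inequality is strict when $\beta|\kappa|(1+x)>0$. This includes every direction when $\beta>0$ and $0<d<\lambda/2$.

Now let $\beta/n_0\to\infty$ and then $d\to0$. Using $1-\kappa\sim(kd)^2/6$ and $1-\cos\psi\sim\psi^2/2$, we obtain
\begin{align}\label{close}
G_{\rm SNR}^{\rm D}\to1,\qquad G_{\rm SNR}^{\rm opt}\to2+3u_0^2.
\end{align}

\subsection{SNR Limits for $N$ Cells}
\textbf{A determinant identity:} For arbitrary real $\xi_0,\dots,\xi_{N-1}$, let $e_m(s)=e^{\iota\xi_ms}$ and define
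\begin{align*}
\bv Q_t=\int_0^t\bv e(s)\bv e(s)^\dagger ds,\qquad\Lambda(t)=\one^\dagger(\epsilon\bv I+\bv Q_t)^{-1}\one.
\end{align*}
The function $\Lambda$ is nonincreasing, since $\bv Q_t$ increases in the positive semidefinite order. With $\bv U=\diag\bv e(t)$, the substitution $s\mapsto t-s$ shows that $\bv U^\dagger\bv Q_t\bv U$ is the entrywise conjugate of $\bv Q_t$. Since $\Lambda$ is real,
\begin{align*}
\frac{d}{dt}\ln\det(\epsilon\bv I+\bv Q_t)=\bv e(t)^\dagger(\epsilon\bv I+\bv Q_t)^{-1}\bv e(t)=\Lambda(t).
\end{align*}
This is a spatial counterpart of the logarithmic formula for the causal filtering error \cite{Yovits}. Integrating, and applying the arithmetic--geometric mean inequality with $\tr\bv Q_1=N$, gives
\begin{align}\label{det}
\Lambda(1)\le\int_0^1\Lambda(t)\,dt=\ln\det(\bv I+\bv Q_1/\epsilon)\le NL.
\end{align}
By Cauchy--Schwarz, every $\bv g\in\mathbb C^N$ therefore satisfies
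\begin{align}\label{key}
|\bv g^\dagger\one|^2\le NL\left(\bv g^\dagger\bv Q_1\bv g+\epsilon\|\bv g\|^2\right).
\end{align}

\textbf{Arbitrary receivers:} Write $p_m=g_ma_m$ with complex $g_m$, so that $\bv p^\dagger\bv a=\bv g^\dagger\one$. Split the integral in Eq.~\eqref{R} at $u_0$, and substitute $u_0-u=(u_0\pm1)s$ in the two parts. This gives
\begin{align}\label{split}
\bv p^\dagger\bv R\bv p=\frac{1+u_0}{2}\,\bv g^\dagger\bv Q_1^+\bv g+\frac{1-u_0}{2}\,\bv g^\dagger\bv Q_1^-\bv g,
\end{align}
where $\bv Q_1^\pm$ corresponds to $\xi_m=(u_0\pm1)kz_m$. Eq.~\eqref{key} holds for both matrices with the same constant. Averaging with the weights in Eq.~\eqref{split} yields
\begin{align}\label{key2}
|\bv p^\dagger\bv a|^2\le NL\left(\bv p^\dagger\bv R\bv p+\epsilon\|\bv p\|^2\right).
\end{align}
The image term in Eq.~\eqref{S} is nonnegative. Hence, for all positions, directions, LO phases, and weights,
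\begin{align}\label{ub}
\boxed{S\le\frac N\beta\ln\left(1+\frac\beta n\right).}
\end{align}
The bound applies even to cells with perfect image rejection. At $\beta=0$ it becomes $S\le N/n$, which also follows directly from Eq.~\eqref{S}.

\textbf{Real combiners:} The denominator of Eq.~\eqref{S} is now $2\beta(\bv p^\dagger\bv R\bv p+\frac\epsilon2\|\bv p\|^2)$. Eq.~\eqref{key2} with $\epsilon/2$ in place of $\epsilon$ gives
\begin{align}\label{ubreal}
S\le\frac N{2\beta}\ln\left(1+\frac{2\beta}n\right).
\end{align}

\textbf{Phase-balanced receivers:} If all $g_m\ge0$, then $|\bv g^\dagger\bv e(s)|^2$ is even in $s$. Therefore
\begin{align*}
\bv g^\dagger\bv Q_1\bv g&\ge\frac12\int_{-1}^1(1-|s|)\,|\bv g^\dagger\bv e(s)|^2ds\\
&=\frac12\sum_{m,l}g_mg_l\sinc^2\left(\frac{\xi_m-\xi_l}{2}\right)\ge\frac12\|\bv g\|^2.
\end{align*}
By Eq.~\eqref{split}, each BBR term is at least $\beta\|\bv g\|^2/2$. Since $|\bv g^\dagger\one|^2\le N\|\bv g\|^2$, every phase-balanced receiver obeys
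\begin{align}\label{ubpb}
S\le\frac{N}{\beta+n}.
\end{align}

\subsection{A Receiver Attaining the Limit}\label{ach}
Point the array at the source, so that $u_0=1$. Fix $\delta\in(0,1)$, set $\nu=1-\delta$, and place the cells at $z_m=m\nu\lambda/2$. Choose
\begin{align}\label{ramp}
p_m=g_ma_m,\qquad q_m=(-1)^mg_m.
\end{align}
The LO phases are then $\theta_m=\pi m+\pi\delta m/2$, which is an alternating pattern with a slow ramp.

Let $H(s)=\sum_mg_m^*e^{\iota2\pi ms}$. We have $\bv p^\dagger\bv a(u)=H(\nu(1-u)/2)$ and $\bv q^\dagger\bv a(u)=H((1-\nu u)/2)$. Eqs.~\eqref{R} and \eqref{S}, with Parseval's identity, give
\begin{align}\label{spec}
\begin{split}
\beta S&=\frac{\nu|H(0)|^2}{\int_0^1\phi(s)|H(s)|^2ds},\\
\phi&=\nu\epsilon+1_{[0,1-\delta]}+1_{[\delta/2,1-\delta/2]}.
\end{split}
\end{align}
The ramp has moved the image noise away from the signal, which lies at $s=0$ modulo one. We take $H=TF$, where $T$ removes the noise far from the signal and $F$ exploits the jump of $\phi$ at $s=0$.

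\textbf{Choice of $T$:} Let $J=\lceil(L+\ln8)/(\pi\delta)\rceil$, and assume $J<N$. With $C_J$ the Chebyshev polynomial of the first kind, use the Dolph window \cite{Dolph}
\begin{align}
T(s)=e^{\iota\pi Js}\,\frac{C_J(\cos(\pi s)/\cos(\pi\delta/2))}{C_J(1/\cos(\pi\delta/2))}.
\end{align}
It is a polynomial of degree $J$ in $e^{\iota2\pi s}$, with $T(0)=1$ and $|T|\le1$. On $[\delta/2,1-\delta/2]$, the numerator has modulus at most one. Since $\sec x\ge\cosh x$ on $[0,\pi/2)$, the denominator is at least $\cosh(J\pi\delta/2)$. On this interval, therefore,
\begin{align}
|T|^2\le4e^{-J\pi\delta}\le\frac{\epsilon}{2(1+\epsilon)}\le\frac{\epsilon}{2+\epsilon}.
\end{align}
It follows that $\phi|T|^2\le\epsilon$ on $[\delta/2,1]$, while $\phi|T|^2\le1+\epsilon=\epsilon e^L$ on $[0,\delta/2)$. Both cases are covered by
\begin{align}\label{major}
\phi(s)|T(s)|^2\le\phi_0(s):=\epsilon e^{L(1+\delta/2-s)},\quad0\le s\le1.
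\end{align}

\textbf{Choice of $F$:} For $0\le m,l<N-J$, define the positive definite Cauchy--Toeplitz matrix
\begin{align}
A_{ml}=\int_0^1\phi_0(s)e^{\iota2\pi(m-l)s}ds=\frac{e^{L\delta/2}}{L-\iota2\pi(m-l)},
\end{align}
where we used $\epsilon(e^L-1)=1$. With $\bv D=\diag(0,\dots,N-J-1)$, this formula reads
\begin{align}
L\bv A-\iota2\pi(\bv D\bv A-\bv A\bv D)=e^{L\delta/2}\one\one^\dagger.
\end{align}
Multiply by $\bv A^{-1}$ and take the trace. The commutator term vanishes, which leaves
\begin{align}
\one^\dagger\bv A^{-1}\one=(N-J)Le^{-L\delta/2}.
\end{align}
Set $\bv f=\bv A^{-1}\one$ and $F(s)=\sum_mf_m^*e^{\iota2\pi ms}$. Then $H=TF$ has degree at most $N-1$, and its coefficients define $\bv g$.

Both $H(0)$ and $\int_0^1\phi_0|F|^2ds=\bv f^\dagger\bv A\bv f$ equal $\one^\dagger\bv A^{-1}\one$. Eqs.~\eqref{spec} and \eqref{major} now give
\begin{align}\label{lb}
\beta S\ge(1-\delta)e^{-L\delta/2}(N-J)L.
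\end{align}

\textbf{Sharpness:} For $N\ge2$, take $\delta=N^{-1/2}$. The relative deficit from $NL$ is at most
\begin{align*}
\delta+\frac{L\delta}2+\frac JN\le\frac{1+\frac L2+\frac{L+\ln8}{\pi}+\frac1{\sqrt N}}{\sqrt N}\le\frac{L+3}{\sqrt N}.
\end{align*}
Let $S_N^\star$ be the supremum of $S$ over collinear positions, array orientation, LO phases, and weights. Together with Eq.~\eqref{ub}, we obtain for all $N\ge2$ and $\beta,n>0$
\begin{align}\label{main}
\boxed{\left(1-\frac{L+3}{\sqrt N}\right)\frac{NL}{\beta}\le S_N^\star\le\frac{NL}{\beta}.}
\end{align}
If $J\ge N$, the left side is nonpositive and the lower bound holds trivially.

\subsection{Phase-only Matching}
The preceding receiver uses unequal amplitudes. We now show that phases suffice asymptotically. Keep $u_0=1$ and $z_m=m\nu\lambda/2$, with $\nu<1$ and $\epsilon$ fixed. Define
\begin{align}\label{chirp}
\gamma(x)=\left(\frac{1-x}{x}\right)^{\iota\tau},\qquad\tau=\frac1{2\pi}\ln\left(1+\frac1{\nu\epsilon}\right),
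\end{align}
for $0<x<1$, and $\gamma=0$ elsewhere. Choose $g_m=\gamma((m+\frac12)/N)$, $p_m=g_ma_m$, and $q_m=(-1)^m$. All weights have unit modulus. Summing a geometric series gives $|\bv q^\dagger\bv a(u)|\le1/\cos(\pi\nu/2)$, so the image noise stays bounded as $N$ grows.

\textbf{Continuum limit:} Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R)$ onto positive frequencies. We first show that
\begin{align}\label{cont}
\frac\nu N\,\bv p^\dagger\bv R\bv p=\int_0^{\nu N}\left|\frac{H(t/N)}{N}\right|^2dt\longrightarrow\|\Pi\gamma\|^2.
\end{align}
For a profile in $C_c^1(0,1)$, the Riemann sum $H(t/N)^*/N$ converges to its Fourier transform at $t$. Summation by parts bounds this sum by a constant times $1/(1+t)$ on $[0,\nu N]$, uniformly in $N$. Dominated convergence proves Eq.~\eqref{cont} for such profiles.

The square roots of the two sides are seminorms in the profile, bounded by $\|\bv g\|/\sqrt N$ and by the $L^2$ norm, respectively. The former tends to the latter for any Riemann-integrable profile. Approximation in $L^2$ therefore extends Eq.~\eqref{cont} to $\gamma$, and
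\begin{align}\label{ratio}
\frac{\beta S}{N}\longrightarrow\frac{\nu\,|\int_0^1\gamma\,dx|^2}{\|\Pi\gamma\|^2+\nu\epsilon\|\gamma\|^2}.
\end{align}

\textbf{Evaluation:} We use the classical Carleman--Plemelj method \cite{Musk}. With the principal branch, $\Phi(y)=(1-1/y)^{\iota\tau}-1$ is analytic and bounded off $[0,1]$, and is $O(1/|y|)$ at infinity. Its boundary values $\Phi_\pm$ thus lie in the Hardy spaces of the upper and lower half-planes. They agree outside $[0,1]$ and equal $e^{\mp\pi\tau}\gamma-1$ inside.

Hence $\gamma=(\Phi_--\Phi_+)/(2\sinh\pi\tau)$ and $\Pi\gamma=-\Phi_+/(2\sinh\pi\tau)$. Since $\nu\epsilon=e^{-\pi\tau}/(2\sinh\pi\tau)$,
\begin{align}
\Pi\gamma+\nu\epsilon\gamma=\frac1{2\sinh\pi\tau}\quad\text{on }(0,1).
\end{align}
The beta integral gives $\int_0^1\gamma\,dx=\pi\tau/\sinh\pi\tau$. Taking the inner product of the last equation with $\gamma$ shows that the denominator of Eq.~\eqref{ratio} is $\pi\tau/(2\sinh^2\pi\tau)$. Therefore
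\begin{align}\label{chirpres}
\boxed{\lim_{N\to\infty}\frac{\beta S}{N}=2\pi\nu\tau=\nu\ln\left(1+\frac1{\nu\epsilon}\right).}
\end{align}

\textbf{Optimality:} At endfire, $\bv Q_1^+$ is unitarily equivalent to $\bv R$. Eq.~\eqref{det} thus gives $\beta S\le\ln\det(\bv I+\bv R/\epsilon)$ for every receiver with this spacing. By Szeg\H{o}'s theorem \cite{Szego}, the log-determinant of a Toeplitz matrix divided by its order tends to the mean logarithm of its symbol, if the symbol is bounded above and away from zero. Here the symbol is $1+1/(\nu\epsilon)$ on a fraction $\nu$ of the circle and $1$ elsewhere. The resulting limit equals Eq.~\eqref{chirpres}, so the chirp is asymptotically optimal for each $\nu<1$. Its value tends to $L$ as $\nu\to1$. Logarithms of this type are known for Christoffel functions at a jump of the weight \cite{FMS}.

\begin{note}
The add--subtract combiner $c_m=(-1)^m$ of the DRAQR can be retained. Take $\theta_m=\pi m+\arg(g_ma_m)$ and replace $\epsilon$ by $\epsilon/2$ in Eq.~\eqref{chirp}. The same derivation gives $\beta S/N\to\frac\nu2\ln(1+\frac2{\nu\epsilon})$. LO phase control alone thus attains Eq.~\eqref{ubreal} as $N\to\infty$ and then $\nu\to1$.
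\end{note}

\section{Results and Discussions}\label{res}
All numbers in this section are evaluations of the formulas above. We take $\sigma^2_{\rm QPN}+\sigma^2_{\rm PSN}=4\sigma^2_{\rm ITN}$, which rounds the ratios reported in \cite{Mandal} and makes Eq.~\eqref{old} equal to $10$~dB.

\subsection{Two-cell SNR Gain}
\begin{table}[t]
\centering
\caption{Two-cell SNR gain (dB) with ideal squeezing and $u_0=1$}
\label{tab:two}
\begin{tabular}{lcccc}
\toprule
$\beta/n_0$ & $0$ & $1$ & $10$ & $\infty$\\
\midrule
DRAQR, $d=\lambda/8$ & 10.0 & 2.4 & 1.1 & 0.9\\
DRAQR, best spacing & 10.0 & 5.3 & 4.2 & 4.1\\
Eq.~\eqref{two}, $d=\lambda/8$ & 10.0 & 6.6 & 6.6 & 6.7\\
\bottomrule
\end{tabular}
\end{table}
Table~\ref{tab:two} compares Eqs.~\eqref{SD} and \eqref{two} at $n=n_0/5$. The best DRAQR spacing minimizes $\kappa\cos\psi=\sinc(2kd)$, whose least value is about $-0.217$. Once the BBR is comparable to $n_0$, the closely spaced DRAQR loses most of its gain. The same two cells retain more than $6.5$~dB with optimal phases.

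Without BBR, the DRAQR phases are already optimal, and only the squeezed states can be improved. For $r=r_O=0.5$ and $\eta_R=\eta_O=1$, replacing $n_1$ by $n_2$ raises the gain from $6.1$ to $6.9$~dB at the same excitation number. With no BBR and ideal squeezing, the bound $S\le2/n$ shows that no two-cell receiver of this architecture exceeds Eq.~\eqref{old}.

\subsection{Multi-cell SNR Gain}
\begin{table}[t]
\centering
\caption{Large-$N$ advantage (dB) over the phase-balanced bound}
\label{tab:many}
\begin{tabular}{lcccc}
\toprule
$n/\beta$ & $1$ & $10^{-1}$ & $10^{-2}$ & $10^{-3}$\\
\midrule
LO phases only, Eq.~\eqref{ubreal} & 0.4 & 2.2 & 4.3 & 5.8\\
LO and combiner, Eq.~\eqref{ub} & 1.4 & 4.2 & 6.7 & 8.4\\
\bottomrule
\end{tabular}
\end{table}
The ratio of Eq.~\eqref{ub} to Eq.~\eqref{ubpb} is $(1+\epsilon)\ln(1+1/\epsilon)$. It exceeds one for every $\epsilon>0$ and diverges as $\epsilon\to0$; see Table~\ref{tab:many}. For $N=64$, $\epsilon=0.01$, and $\delta=0.12$, Eq.~\eqref{lb} has $J=18$ and guarantees $\beta S>141$. Every phase-balanced receiver with these cells has $\beta S<63.4$, so the guaranteed advantage is about $3.5$~dB.

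These gains require internal noise comparable to or below the BBR. The sensitivities projected in \cite{Mandal}, where one cell outperforms a conventional GNSS receiver by about $26$~dB, point to this regime. Present bare warm-vapor cells are dominated by internal noise \cite{Rosser} and would gain little from phase shaping.

Calibration also matters, as in any supergain array \cite{Gilbert}. Since $R_{mm}=1$, zero-mean relative weight errors of variance $\sigma_e^2$, independent between cells, add $2\beta\sigma_e^2\|\bv p\|^2$ to the mean BBR power. This acts as an increase of $\epsilon$ by $2\sigma_e^2$.

\subsection{Minimum Detectable Power and BER}
Suppose that $|h|^2$ has a continuous, strictly increasing distribution function $F_h$ on $[0,\infty)$, as under Rician fading. At threshold SNR $\gamma_{\rm th}$, the outage probability is $F_h(\gamma_{\rm th}/(P_bS))$. The exact minimum detectable power is therefore
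\begin{align}\label{pmin}
P_b^{(\min)}=\frac{\gamma_{\rm th}}{S\,F_h^{-1}(P_{\rm out}^{(\max)})}.
\end{align}
Every SNR advantage above is thus an equal reduction in required power, at any threshold and outage level. For the nonzero BBR levels in Table~\ref{tab:two}, the reduction at $d=\lambda/8$ is $4.2$--$5.8$~dB.

The combined noise of the proposed receivers is circular Gaussian. With coherent detection, the bit-error rate (BER) of antipodal navigation bits is $\mathbb E_h[Q(\sqrt{2|h|^2P_bS})]$, where $Q$ is the Gaussian tail function. This BER, like that of any fixed constellation, depends on the receiver only through $P_bS$. The BER curves therefore shift by the same number of decibels.

\section{Conclusion}\label{conc}
Phase balancing is optimal for a multi-cell RAQR when all noise is internal, but with BBR it limits the normalized SNR to $N/(\beta+n)$. Choosing the signal-band and image-band phases separately raises the limit to $(N/\beta)\ln(1+\beta/n)$. No collinear receiver in the model exceeds this value, and explicit endfire designs attain it as $N$ grows. The two-cell optimum is exact for every spacing and direction. The analysis assumes identical point cells, scalar isotropic BBR, linear combining, and one known source direction, and it has not been tested experimentally. Non-collinear arrays, polarization, technical laser noise, and simultaneous reception of several satellites are left for future work.

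\end{document}
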